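\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{summary}[theorem]{Summary}
\newtheorem{algorithm}[theorem]{Algorithm}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\title[Del Pezzo surfaces via mediants]
{Log del Pezzo surfaces with torus action \\ via mediants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"attig, Hausen and Springer reduced the classification of
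$1/k$-log canonical del Pezzo surfaces with torus action to a finite
computation and performed it for $k \le 3$.
We give a much shorter reduction, valid for every $k$.
It has a single move, adjoining the sum of two lattice basis vectors
to a polygon, and needs neither a classification of minimal non-toric
surfaces nor search bounds.
A complete program is included and proved correct.
It has not been run, so the figures for $k=3$ are not recomputed here.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{del Pezzo surface} is a normal projective surface with ample
anticanonical divisor; the ground field $\KK$ is algebraically closed
of characteristic zero.
For a positive integer $k$, the surface is
\emph{$1/k$-log canonical} if no discrepancy of a resolution falls
below $1/k-1$.
Such surfaces are rational~\cite[Prop.~3.6]{Nak} and, by a theorem of
Alexeev~\cite{Al}, bounded for each $k$.
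Those with a non-trivial torus action were classified for $k \le 3$ by
H\"attig, Hausen and Springer~\cite{HHS}; see also~\cite{Hae}.
Their main result, obtained with computer assistance, is the following.

\begin{theorem}[{\cite[Thm.~1.1]{HHS}}]
\label{thm:HHS}
The $1/3$-log canonical del Pezzo $\KK^*$-surfaces fall into $48\,032$
toric and $81\,872$ non-toric families, $129\,904$ altogether.
By Picard number $\rho$, the counts are
\begin{center}
\scriptsize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|c|c|c|c|c|c|c|c|c|c|c|c}
$\rho$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$
& $10$ & $11$ & $12$
\\ \hline
toric & $355$ & $3983$ & $13454$ & $17791$ & $9653$ & $2465$
& $292$ & $37$ & $1$ & $1$ & $0$ & $0$
\\ \hline
non-toric & $318$ & $3632$ & $15174$ & $26654$ & $22648$ & $10024$
& $2731$ & $577$ & $100$ & $11$ & $2$ & $1$
\end{tabular}
\end{center}
\end{theorem}

The proof in~\cite{HHS} consists of a reduction to a finite enumeration
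and a machine run.
The reduction treats the toric surfaces by searching a large disk.
It then studies contractions, bounds the defining matrices of the
non-toric combinatorially minimal surfaces case by case, classifies
these by a separate computation, and extracts from the result the
bounds for a final search.
For the toric part, Bohnert and Springer~\cite{BS} gave a second
approach: they determine the maximal rational polygons with one
interior lattice point by means of lattice width estimates and pass to
subpolygons.
We know of no second approach to the non-toric part.

In this article we replace the whole reduction.
As in~\cite{HHS}, a toric surface is encoded by a lattice polygon and a
non-toric one by its anticanonical complex~\cite{BHHN}, which is a
collection of plane polygons, the arms, sharing an edge.
A \emph{mediant} of a polygon is a point $u+u'$ outside the polygon,
where $u,u'$ lie in the polygon and form a basis of $\ZZ^2$.

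\begin{theorem}
\label{thm:main}
Fix $k \in \ZZ_{\ge 1}$ and consider the $1/k$-log canonical del Pezzo
surfaces with torus action. Up to equivalence, the following holds.
\begin{enumerate}
\item[(i)]
The polygon of each toric surface is reached from that of
$\PP_1 \times \PP_1$ or of some $\PP_{1,1,n}$ with $n \le 2k$ by
adjoining mediants, without leaving the class.
\item[(ii)]
The complex of each non-toric surface is reached in the same way from
the seed (Construction~\ref{constr:seed}) of one of the triangles
found in~{\rm (i)}.
\item[(iii)]
The program of Section~\ref{sec:class}, with \texttt{K} set to $k$,
terminates and prints the numbers of toric and of non-toric families
for each Picard number.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proved in full, and no result of~\cite{HHS}
is assumed.
It makes Theorem~\ref{thm:HHS} equivalent to the statement that the
program prints the above table for $k=3$.
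\emph{This last, mechanical step has not been carried out: no computer
was available for the present work, and the program has never been
executed.}
Thus the mathematical part of the proof is replaced, but the figures
themselves still rest on the computation of~\cite{HHS}.
Example~\ref{ex:one} checks the non-toric case $k=1$ by hand.

Two observations account for the shortening.
Inside a given complex there is an explicit convex hull operation
(Proposition~\ref{prop:hull}), which takes the place of the theory of
contractions.
Moreover, every non-toric complex contains a lattice triangle
(Proposition~\ref{prop:seed}).
Its vertices need not be vertices of the complex. In geometric terms,
we allow curves to be extracted before contracting, and so non-toric
minimal surfaces never occur.

The following ideas are borrowed.
From~\cite{HHS} we take the strategy of building up from a starting
class, the toric starting class, the explicit form of the anticanonical
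complex of a surface, the rounding estimate of Lemma~\ref{lem:round}
(compare also~\cite[Prop.~4.5]{Su}) and the use of Minkowski's Theorem,
which here serves only to prove termination.
Growing polygons point by point goes back at least to
Koelman~\cite{Ko}, and inserting the sum of two basis vectors is the
classical description of a toric blowing up.

\tableofcontents

\section{The toric case}

We introduce mediants and prove Theorem~\ref{thm:main}~(i).
The integer $k \ge 1$ is fixed throughout.
Polygons are convex and lie in $\RR^2$.
A polygon is \emph{almost $k$-hollow} if its interior contains no point
of $k\ZZ^2 \setminus \{0\}$.

\begin{summary}
\label{sum:toric}
See~\cite{CLS,KKN}.
An \emph{LDP-polygon} has primitive lattice vectors as vertices and the
origin in its interior.
Isomorphy classes of toric del Pezzo surfaces correspond to
$\mathrm{GL}_2(\ZZ)$-classes of LDP-polygons.
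The Picard number is the number of vertices minus two, and the surface
is $1/k$-log canonical if and only if the polygon is almost $k$-hollow.
Every complete regular fan in $\ZZ^2$ refines the fan of $\PP_2$ or of
a Hirzebruch surface~\cite[Thm.~10.4.3]{CLS}.
\end{summary}

Let $B$ be a polygon containing the origin.
Call two linearly independent primitive vectors $u,u' \in B$
\emph{neighbours} if $B$ has no lattice point in the interior of
$\cone(u,u')$.
Then $\conv(0,u,u')$ has no lattice points besides its vertices.
So neighbours form a lattice basis, and their sum is a mediant of $B$.

\begin{lemma}
\label{lem:mediant}
Let $A$ be a polygon.
\begin{enumerate}
\item[(i)]
If $A$ contains a lattice basis $u,u'$ and a lattice point $v$ from the
interior of $\cone(u,u')$, then it contains $u+u'$.
\item[(ii)]
Let $B \subseteq A$ be a polygon containing the origin.
If a primitive vector $v \in A \setminus B$ lies in the cone over two
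linearly independent lattice points of $B$, then $A$ contains a mediant
of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), write $v = pu+qu'$ with integers $p,q \ge 1$. Then
\[
u+u' \ = \ \frac{v+(q-1)u+(p-1)u'}{p+q-1}
\]
is a convex combination.
In~(ii), the ray through $v$ contains no non-zero lattice point of $B$.
Hence $v$ lies strictly between two neighbours of $B$, and~(i) applies.
\end{proof}

\begin{proposition}
\label{prop:toric}
Every almost $k$-hollow LDP-polygon is equivalent to the last member of
a chain $B_0 \subset \ldots \subset B_s$ of such polygons, where
$B_{j+1}$ is the convex hull of $B_j$ and one of its mediants, and
$B_0$ is one of
\[
\Box := \conv((\pm 1,0),(0,\pm 1)),
\quad
\Delta_n := \conv((0,-1),(-1,0),(1,n)), \quad 1 \le n \le 2k.
\]
\end{proposition}

\begin{proof}
The primitive vectors of the given polygon $A$ generate a complete fan,
which is regular because neighbours form bases.
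By Summary~\ref{sum:toric}, in suitable coordinates $A$ contains $\Box$
or some $\Delta_n$ with $n \ge 1$.
For $n > 2k$, the point $(0,k)$ would be interior. This gives $B_0$.
As long as $B_j \ne A$, some vertex of $A$ is missing from $B_j$, and
Lemma~\ref{lem:mediant}~(ii) provides $B_{j+1} \subseteq A$.
The process stops, since $A$ has finitely many lattice points.
\end{proof}

\section{Log del Pezzo $\KK^*$-surfaces and their complexes}

This section translates the non-toric problem into plane convex
geometry. We start from the standard description of rational
$\KK^*$-surfaces.

\begin{summary}
\label{sum:kstar}
See~\cite{OW}, \cite[Sec.~5.4]{ADHL} and~\cite{PS,Su}.
Let $X$ be a rational normal projective surface with an effective
$\KK^*$-action.
Then $X$ is $\QQ$-factorial, and there are an equivariant birational
morphism $\psi \colon X' \to X$ and a quotient morphism $X' \to \PP_1$
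with two disjoint sections $D^+,D^-$ consisting of fixed points.
No curve other than $D^\pm$ is contracted by $\psi$.
Fix a homogeneous rational function $\chi$ of order one along $D^+$.
A fibre component of multiplicity $l$, along which $\chi$ has
order $d$, is assigned the vector $(l,d)$.
This vector is primitive, and $d/l$ is its \emph{slope}.
\begin{enumerate}
\item[(i)]
Almost all fibres have the single vector $(1,0)$.
Along each fibre, $X'$ is formally isomorphic to the toric surface
whose fan is the right half plane subdivided by the vectors of the
fibre. Here $D^\pm$ corresponds to $(0,\pm 1)$.
\item[(ii)]
If $(l_p,d_p)$ is the vector of largest slope over $p \in \PP_1$, then
\[
\qquad
(D^+)^2 = - \sum_p \frac{d_p}{l_p},
\qquad
(\mathcal{K}_{X'}+D^+) \cdot D^+
= -2 + \sum_p \Bigl(1-\frac{1}{l_p}\Bigr).
\]
Inverting the action swaps $D^+,D^-$ and turns each $(l,d)$ into
$(l,-d)$.
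\item[(iii)]
The non-empty finite sets of primitive vectors with $l>0$ can be
prescribed freely, provided almost all equal $\{(1,0)\}$.
Each of $D^\pm$ having negative self intersection may be contracted or
kept.
The $\KK^*$-surface and these data determine each other up to
automorphisms of $\PP_1$ and substitutions $(l,d) \mapsto (l,d+c_pl)$
over $p$, with integers $c_p$, almost all zero, of sum zero.
\item[(iv)]
The action extends to a toric one if and only if all but at most two
fibres have a single vector, of the form $(1,d)$.
If the fibre over $p$ has $n_p$ components, then $\rho(X)$ is
$\sum (n_p-1)$ plus the number of curves $D^\pm$ that are kept.
\end{enumerate}
\end{summary}

A del Pezzo surface has a linear algebraic automorphism group, whose
maximal tori are conjugate.
Hence~(iv) tells us whether the surface is toric, and if it is not,
then its $\KK^*$-action is unique up to conjugation and inversion.
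As in~\cite{HHS}, a \emph{family} consists of the surfaces obtained
from fixed data by moving the base points of the fibres in $\PP_1$,
keeping them distinct.

\begin{definition}
\label{def:complex}
An \emph{arm} of \emph{heights} $a,b \in \QQ_{>0}$ is a polygon
\[
\conv(\{(0,a),(0,-b)\} \cup S),
\]
where $S$ is a non-empty finite set of primitive vectors $(l,d)$ with
$l>0$.
Its vertices off the vertical axis are the \emph{outer vertices}.
The one of largest slope, which is adjacent to $(0,a)$, is the
\emph{top vertex}.
The arm is \emph{trivial} if it has a single outer vertex, of the form
$(1,d)$, and \emph{standard} if moreover $d=0$.

A \emph{complex} is a sequence $\cA = (A_0,A_1,\ldots)$ of arms of
common heights $a,b$, almost all standard.
A \emph{transversal} of $\cA$ is a sequence $\tau$ of lattice points
$(l_i,d_i) \in A_i$ with $l_i>0$. We set
\[
m(\tau) \ := \ \sum_i \frac{d_i}{l_i},
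\qquad\qquad
\ell(\tau) \ := \ 2 - \sum_i \Bigl(1-\frac{1}{l_i}\Bigr).
\]
Let $\tau^+$ be the transversal of top vertices.
We say that the \emph{top} of $\cA$ is
\begin{itemize}
\item \emph{elliptic} if $m(\tau^+) = a\ell(\tau^+) > 0$,
\item \emph{parabolic} if $a=1$ and $m(\tau^+) < \ell(\tau^+)$.
\end{itemize}
The \emph{flip} of $\cA$ arises by applying $(x,y) \mapsto (x,-y)$ to
all arms, and the \emph{bottom} of $\cA$ is the top of its flip.
An \emph{LDP-complex} is a complex whose top and bottom are each
elliptic or parabolic.
\end{definition}

A complex is \emph{almost $k$-hollow} if all its arms are and
$a,b \le k$.
It is \emph{non-toric} if at least three arms are non-trivial.
\emph{Equivalence} of complexes is generated by flipping, renumbering
the arms, and \emph{shearing}, which applies
$(x,y) \mapsto (x,y+c_ix)$ to $A_i$, with integers $c_i$, almost all
zero, of sum zero.
Shearing preserves $m$ and~$\ell$.
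We write $\cB \subseteq \cA$ if $B_i \subseteq A_i$ for all $i$.

\begin{proposition}
\label{prop:dict}
The families of non-toric $1/k$-log canonical del Pezzo
$\KK^*$-surfaces correspond bijectively to the equivalence classes of
non-toric almost $k$-hollow LDP-complexes.
If the $i$-th arm has $n_i$ outer vertices, then the Picard number is
$\sum(n_i-1)$ plus the number of parabolic ends.
\end{proposition}

\begin{proof}
Let $X$ be as in Summary~\ref{sum:kstar}.
List the sets of vectors different from $\{(1,0)\}$ as
$S_0,\ldots,S_r$ and put $S_i := \{(1,0)\}$ for $i>r$.
Let $\tau$ consist of the vectors of largest slope.
We only need to consider surfaces over which $D^+$ and $D^-$ have
positive log discrepancies, say $1/a$ and $1/b$.
By Summary~\ref{sum:kstar}~(ii),
\[
L := -\psi^*\mathcal{K}_X
= -\mathcal{K}_{X'} - (1-\tfrac1a)D^+ - (1-\tfrac1b)D^-,
\qquad
L \cdot D^+ = \ell(\tau) - \tfrac1a\, m(\tau).
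\]
If $D^+$ is contracted, then $m(\tau)>0$, and $a$ is determined by
$m(\tau)=a\ell(\tau)$.
If $D^+$ is kept, then $a=1$, and $L \cdot D^+>0$ means
$m(\tau)<\ell(\tau)$.
The same holds for $D^-$ after flipping.

Let $A_i$ be the arm of heights $a,b$ spanned by $S_i$.
In the toric model of the corresponding fibre, $L$ is given by the
piecewise linear function $\varphi_i$ with value one at $(0,a)$, at
$(0,-b)$ and on $S_i$.
So $L$ is positive on all components of the fibre if and only if
$\varphi_i$ is strictly convex, that is, $S_i$ is the set of outer
vertices of $A_i$. In this case $A_i = \{\varphi_i \le 1\}$.
Every curve on $X$ degenerates under the action to a sum of invariant
curves, and these have finitely many classes.
By Kleiman's criterion, $X$ is del Pezzo if and only if
$\cA = (A_i)$ is an LDP-complex with outer vertices $S_i$ whose
parabolic ends are given by the curves $D^\pm$ that are kept.

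A primitive vector $w$ of the $i$-th half plane defines a divisor over
$X$ of log discrepancy $\varphi_i(w)$, and regular subdivisions of the
half planes yield a log resolution.
Thus $X$ is $1/k$-log canonical if and only if $\varphi_i \ge 1/k$ at
all non-zero lattice points for all $i$, which says that $\cA$ is
almost $k$-hollow.
Now Summary~\ref{sum:kstar}~(iii) and~(iv) give the assertions.
\end{proof}

\section{Extensions and seeds}

Here we prove Theorem~\ref{thm:main}~(ii).
Adjoining a point to one arm may force the common heights to grow, and
we first say by how much.

\begin{construction}
\label{constr:ext}
Let $\cB$ be an LDP-complex of heights $a,b$.
Enlarge the sets of outer vertices of its arms by finitely many
primitive vectors with $l>0$ in total, obtaining sets $S_i$.
With $\tau$ running through the elements of $\prod S_i$ having
$\ell(\tau)>0$, put
\[
a' := \max \Bigl\{ a, \ \frac{m(\tau)}{\ell(\tau)} \Bigr\},
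\qquad\qquad
b' := \max \Bigl\{ b, \ -\frac{m(\tau)}{\ell(\tau)} \Bigr\}.
\]
The \emph{extension} of $\cB$ by the new vectors is the complex of
heights $a',b'$ whose arms are spanned by the $S_i$.
For a \emph{mediant extension}, the only new vector is a mediant of
some arm, adjoined to that arm.
The construction commutes with equivalences.
\end{construction}

\begin{proposition}
\label{prop:hull}
Let $\cB \subseteq \cA$ be LDP-complexes and let $\cC$ be an extension
of $\cB$ by vectors lying in the respective arms of $\cA$.
Then $\cC$ is an LDP-complex and $\cB \subseteq \cC \subseteq \cA$.
\end{proposition}

The proof rests on the following identity, in which $(d_i-x)/l_i$ is
the slope of the line from $(0,x)$ to $(l_i,d_i)$:
\begin{equation}
\label{eq:slope}
m(\tau) - x\ell(\tau)
\ = \ -2x + \sum_i \Bigl( x + \frac{d_i-x}{l_i} \Bigr).
\end{equation}

\begin{lemma}
\label{lem:trans}
Let $\tau$ be a transversal of an LDP-complex of heights $a,b$.
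If $\ell(\tau)>0$, then $m(\tau) \le a\ell(\tau)$.
If $\ell(\tau) \le 0$, then $m(\tau) < y\ell(\tau)$ for all $y \le a$.
\end{lemma}

\begin{proof}
Among the finitely many lattice points of an arm with $l>0$, the
quotient $(d-a)/l$ is maximal exactly for those on the edge from
$(0,a)$ to the top vertex.
Of these, the top vertex has the largest $l$.
Hence it maximizes $(d-x)/l$ for all $x>a$ close to $a$.
For such $x$, identity~\eqref{eq:slope} gives
\[
m(\tau)-x\ell(\tau) \ \le \ m(\tau^+)-x\ell(\tau^+) \ < \ 0,
\]
where the last inequality holds for an elliptic as well as for a
parabolic top. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hull}]
By Lemma~\ref{lem:trans}, applied to $\cA$ and its flip, the heights
$a',b'$ of $\cC$ do not exceed those of $\cA$.
So $\cB \subseteq \cC \subseteq \cA$.
By symmetry, it remains to examine the top of $\cC$.
Consider $f(\tau) := m(\tau)-a'\ell(\tau)$ on $\prod S_i$.
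If $\ell(\tau)>0$, then $f(\tau) \le 0$ by the choice of $a'$.
If $\ell(\tau) \le 0$, then $f(\tau)<0$ by Lemma~\ref{lem:trans}
for $\cA$.
By~\eqref{eq:slope}, the maximum of $f$ is attained at the transversal
$\tau^+$ of top vertices of $\cC$.

If $f(\tau^+)=0$, then $\ell(\tau^+)>0$, and the top of $\cC$ is
elliptic.
If $f(\tau^+)<0$, then $a'$ is none of the quotients
$m(\tau)/\ell(\tau)$.
Thus $a'$ is the upper height of $\cB$, and the top of $\cB$ is not
elliptic.
Hence $a'=1$, and the top of $\cC$ is parabolic.
\end{proof}

\begin{construction}
\label{constr:seed}
Let $T$ be an LDP-triangle with vertices $(0,-1)$, $(-l_0,d_0)$ and
$(l_1,d_1)$, where $l_0,l_1>0$.
Put $(l_i,d_i) := (1,0)$ for $i \ge 2$, and let $u$ be the sequence of
all $u_i := (l_i,d_i)$.
The upper edge of $T$ crosses the vertical axis at height
\[
a_T \ = \ \frac{d_0l_1+d_1l_0}{l_0+l_1} \ = \ \frac{m(u)}{\ell(u)}
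\ > \ 0.
\]
Let $\cB_T$ be the complex of heights $a_T,1$ whose $i$-th arm has the
single outer vertex~$u_i$.
Its top is elliptic, and its bottom is parabolic because
$-m(u)<0<\ell(u)$.
The \emph{seed} of $T$ is the extension of $\cB_T$ obtained by
adjoining $u_i+(0,-1)$ to the $i$-th arm for each $i \in \{0,1,2\}$
with $l_i=1$. Its first three arms are non-trivial.
\end{construction}

\begin{proposition}
\label{prop:seed}
Every non-toric almost $k$-hollow LDP-complex is equivalent to the last
member of a chain of such complexes which starts with the seed of an
almost $k$-hollow LDP-triangle and proceeds by mediant extensions.
\end{proposition}

For a complex with top vertices $(l_i,d_i)$, set
$c^+ := \sum \lceil d_i/l_i \rceil$, and let $c^-$ be the corresponding
number of the flip.

\begin{lemma}
\label{lem:round}
An LDP-complex of heights $a,b$ has at most $c^++c^-$ non-trivial arms.
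If $c^+ \ge 2$, then its top is elliptic and $c^+ \le 2a$.
\end{lemma}

\begin{proof}
An arm whose outer vertices have largest slope $s$ and smallest slope
$s'$ contributes $\lceil s \rceil - \lfloor s' \rfloor \ge 0$ to
$c^++c^-$. This vanishes only for trivial arms.
Summing $\lceil d/l \rceil \le d/l+1-1/l$ over the top vertices gives
$c^+ \le 2+m(\tau^+)-\ell(\tau^+)$.
So $c^+ \ge 2$ rules out a parabolic top and forces $a \ge 1$.
As $\ell(\tau^+) \le 2$, we obtain
$c^+ \le 2+(a-1)\ell(\tau^+) \le 2a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
Let $\cA$ be the given complex and $a,b$ its heights.
We have $c^++c^- \ge 3$.
After flipping if necessary, $c^- \ge 2$, and hence $b \ge 1$ by
Lemma~\ref{lem:round}.
We first choose a transversal $u$ of $\cA$.

\emph{Case $a<1$.}
Then the top is elliptic and $c^+ \le 1$.
Let $I$ be the set of indices whose top vertex $(l_i,d_i)$ has $l_i>1$,
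and put $\sigma := \sum_{i \in I} 1/l_i$. Adding
\[
0 < m(\tau^+) \le c^+ - \sigma \le 1-\sigma,
\qquad\qquad
0 < \ell(\tau^+) = 2-|I|+\sigma
\]
shows $|I| \le 2$. We take $u := \tau^+$, so that $m(u)/\ell(u)=a$.

\emph{Case $a \ge 1$.}
Flip once more. Then $a,b \ge 1$ and $c^+ \ge 2$.
With its top vertex $(l_i,d_i)$, the arm $A_i$ contains the triangle
$\conv(0,(0,1),(l_i,d_i))$.
The section of this triangle at $x=1$ is
$[d_i/l_i,\, d_i/l_i+1-1/l_i]$.
So we can take $u_i := (1,\lceil d_i/l_i \rceil)$, and then
$m(u)/\ell(u) = c^+/2 \in [1,a]$.

In both cases at most two of the $u_i$ have first coordinate greater
than one, and these lie in non-trivial arms.
After renumbering and shearing, $A_0,A_1,A_2$ are non-trivial and
$u_i=(1,0)$ for $i \ge 2$.
Then $u$ stems from an LDP-triangle $T$ as in
Construction~\ref{constr:seed}, and $\cB_T \subseteq \cA$.
The right half of $T$ lies in $A_1$ and the mirror image of its left
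half in $A_0$. As $a,b \le k$, the triangle is almost $k$-hollow.

Suppose that $i \le 2$ and $u_i$ has first coordinate one.
Then its slope is the slope of the top vertex of $A_i$, rounded up.
Being non-trivial, $A_i$ has an outer vertex of strictly smaller slope,
and Lemma~\ref{lem:mediant}~(i) yields $u_i+(0,-1) \in A_i$.
By Proposition~\ref{prop:hull}, the seed of $T$ is an LDP-complex
contained in $\cA$.

Now let $\cB \subseteq \cA$ be any LDP-complex containing the seed.
It is non-toric and almost $k$-hollow.
Suppose that an outer vertex $v$ of some $A_i$ is missing from $B_i$.
In the first case, $v$ lies in $\cone(u_i,(0,-1))$.
In the second, $v$ lies in one of the two cones $\cone(u_i,(0,\pm1))$,
and $(0,1) \in B_i$ since $a_T \ge 1$.
By Lemma~\ref{lem:mediant}~(ii), some mediant of $B_i$ lies in $A_i$.
By Proposition~\ref{prop:hull}, the resulting extension is again an
LDP-complex contained in $\cA$.

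Only finitely many lattice points of $\cA$ with $l>0$ are missing from
the seed.
So we eventually reach a complex $\cB$ containing all outer vertices
of $\cA$.
In both cases the top of $\cA$ is elliptic, and Lemma~\ref{lem:trans},
applied to $\cB$ and the top vertices of $\cA$, shows that the upper
height of $\cB$ is at least $a$.
The same argument works for an elliptic bottom.
For a parabolic bottom, $b=1$ is already the lower height of $\cB_T$.
Hence $\cB=\cA$.
\end{proof}

\section{The classification}
\label{sec:class}

We show finiteness, state the algorithm and its implementation, and
complete the proof of Theorem~\ref{thm:main}.

\begin{corollary}
\label{cor:finite}
Up to equivalence, there are only finitely many almost $k$-hollow
LDP-polygons and non-toric almost $k$-hollow LDP-complexes.
\end{corollary}

\begin{proof}
Let an almost $k$-hollow polygon contain $(x,y)$ and $(0,\pm r)$, where
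$0<r \le 1$.
By symmetry, the parallelogram with vertices $\pm(x,y)$, $(0,\pm r)$ is
almost $k$-hollow.
Its area is $2r|x|$, so Minkowski's Theorem gives $|x| \le 2k^2/r$.
Applied to both coordinates, this bounds the polygons containing $\Box$
or one of $\Delta_1,\ldots,\Delta_{2k}$.
Proposition~\ref{prop:toric} gives the first claim.

In particular, $a_T$ takes finitely many values.
By Proposition~\ref{prop:seed}, the heights of our complexes are
bounded away from zero. This bounds $l$ for all outer vertices $(l,d)$.
By Lemma~\ref{lem:round} and its proof, $|c^\pm| \le 2k$, at most $4k$
arms are non-trivial, and the slopes of the outer vertices of an arm
differ by at most $4k$.
Shear so that the top slopes of $A_1,A_2,\ldots$ lie in $(-1,0]$.
Then the top slope of $A_0$ rounds up to $c^+$, and all slopes are
bounded.
Up to renumbering, this leaves finitely many choices for the outer
vertices, and each allows at most two values of $a$ and of $b$.
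\end{proof}

\begin{algorithm}
\label{algo}
To \emph{close} a list of polygons or complexes, repeat the following
until the list is empty.
Remove a member. If it is LDP, almost $k$-hollow and not equivalent to
a recorded one, record it and put all its mediant extensions on the
list.
\begin{itemize}
\item Close the list $\Box,\Delta_1,\ldots,\Delta_{2k}$.
\item Close the list of the seeds of all recorded triangles, each
vertex of a triangle being moved to $(0,-1)$ in turn.
\end{itemize}
\end{algorithm}

Here is the algorithm in Python (version 3.8 or later).
All arithmetic is exact.

{\footnotesize
\begin{verbatim}
from collections import Counter
from fractions import Fraction
from itertools import product
from math import prod
K = 3

def det(u, v):
    return u[0]*v[1] - u[1]*v[0]
def half(T):
    H = []
    for p in T:
        while len(H) > 1 and (det(H[-2], H[-1]) + det(H[-1], p)
                              + det(p, H[-2]) <= 0):
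            H.pop()
        H.append(p)
    return H[:-1]
def hull(S):
    return tuple(half(sorted(S)) + half(sorted(S)[::-1]))
def points(A, k, s):
    E = []
    for p, q in zip(A, A[1:] + A[:1]):
        n = p[1].denominator * q[1].denominator
        E.append([int(n*c) for c in (q[1]-p[1], p[0]-q[0], det(p, q))])
    box = [range(min(c)//k*k, int(max(c)) + 1, k) for c in zip(*A)]
    return {(x, y) for x, y in product(*box)
            if all(e*x + f*y <= g - s for e, f, g in E)}
def hollow(A):
    return points(A, K, 1) <= {(0, 0)}
def mediants(A):
    L = points(A, 1, 0)
    return {(u[0] + v[0], u[1] + v[1])
            for u in L for v in L if det(u, v) == 1} - L
def close(todo, good, normal, grow):
    found = set()
    while todo:
        A = todo.pop()
        if good(A):
            A = normal(A)
            if A not in found:
                found.add(A)
                todo += grow(A)
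    return found

# toric surfaces
def frames(P):
    L = points(P, 1, 0)
    return {tuple(sorted((s*det(v, u), s*det(w, u)) for u in P))
            for v in P for w in L for s in (1, -1) if det(v, w) == s}
start = [hull([(0, -1), (-1, 0), (1, n)]) for n in range(1, 2*K + 1)]
start.append(hull([(1, 0), (0, 1), (-1, 0), (0, -1)]))
toric = close(start, hollow, lambda P: hull(max(frames(P))),
              lambda P: [hull(P + (v,)) for v in mediants(P)])
print(sorted(Counter(len(P) - 2 for P in toric).items()))

# non-toric surfaces
def arm(a, b, V):
    return hull([(0, a), (0, -b), *V])
def ml(t):
    n = prod(l for l, d in t)
    return sum(n//l*d for l, d in t), 2*n - sum(n - n//l for l, d in t)
def extend(a, b, S):
    H = [Fraction(m, l) for m, l in map(ml, product(*S)) if l > 0]
    a, b = max([a] + H), -min([-b] + H)
    return a, b, [arm(a, b, V)[1:-1] for V in S]
def flip(a, b, S):
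    return b, a, [[(l, -d) for l, d in V[::-1]] for V in S]
def top(a, b, S):
    m, l = ml([V[-1] for V in S])
    if m == a*l > 0 and a <= K: return 0
    if a == 1 and m < l: return 1
def ends(B):
    return top(*B), top(*flip(*B))
def good(B):
    a, b, S = B
    return None not in ends(B) and all(hollow(arm(a, b, V)) for V in S)
def shear(a, b, S):
    C = [V[-1][1] // V[-1][0] for V in S]
    T = [tuple((l, d - c*l) for l, d in V) for V, c in zip(S, C)]
    T = sorted(V for V in T if V != ((1, 0),))
    return a, b, tuple(T + [((1, sum(C)),)])
def normal(B):
    return min(shear(*B), shear(*flip(*B)))
def grow(B):
    a, b, S = B
    return [extend(a, b, S[:i] + (V + (v,),) + S[i+1:])
            for i, V in enumerate(S) for v in mediants(arm(a, b, V))]
def pair(l, d):
    return [(l, d)] if l > 1 else [(1, d - 1), (1, d)]
seeds = [extend(0, 1, [pair(-u[0], u[1]), pair(*w), pair(1, 0)])
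         for P in toric if len(P) == 3 for u, v, w in frames(P)]
print(sorted(Counter(sum(len(V) - 1 for V in B[2]) + sum(ends(B))
                     for B in close(seeds, good, normal, grow)).items()))
\end{verbatim}
}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertions~(i) and~(ii) are Propositions~\ref{prop:toric}
and~\ref{prop:seed}.
Since extensions commute with equivalences, Algorithm~\ref{algo}
records every class from Corollary~\ref{cor:finite} exactly once.
It records nothing else, because extensions of non-toric complexes are
non-toric. Hence it terminates.
Summary~\ref{sum:toric} and Proposition~\ref{prop:dict} identify the
classes with the families and give their Picard numbers.
It remains to match the program with the algorithm.

The function \texttt{hull} is Andrew's convex hull algorithm~\cite{An}.
It lists the vertices counter-clockwise from the lexicographically
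least one. For an arm, the list thus runs from $(0,-b)$ through the
outer vertices to $(0,a)$.
Using integral edge inequalities, \texttt{points} lists the points of
$k\ZZ^2$ in a polygon for $s=0$ and in its interior for $s=1$.
Mediant extensions of LDP-polygons are again LDP-polygons, so only
hollowness is tested in the toric step.

The function \texttt{frames} returns all unimodular images of a polygon
that have $(0,-1)$ as a vertex and contain $(1,0)$.
A vertex forms a basis with each of its neighbours.
So every image with vertex $(0,-1)$ occurs up to a map
$(x,y) \mapsto (x,y+cx)$, and such a map changes the seed of a triangle
only by an equivalence.
The set of frames is non-empty and depends only on the class of the
polygon, so its maximum is a normal form.

A complex is stored as its heights together with lists of outer
vertices; arms not listed are standard.
The function \texttt{ml} returns a positive multiple of
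$(m(\tau),\ell(\tau))$, and \texttt{extend} is
Construction~\ref{constr:ext}.
For the seeds, passing $0$ instead of $a_T$ has no effect, because $u$
is among the transversals considered.
The function \texttt{top} returns $0$ for an elliptic top with
$a \le k$, returns $1$ for a parabolic top, and \texttt{None}
otherwise.
Finally, \texttt{shear} moves all top slopes into $[0,1)$, sorts the
non-trivial arms and compensates in one additional trivial arm.
This is a normal form for shearing and renumbering, and \texttt{normal}
accounts for the flip.
All trivial arms lead to equivalent extensions, so it suffices that
\texttt{grow} extends the additional one and the non-trivial ones.
\end{proof}

\begin{example}
\label{ex:one}
As a check, not used above, we record the outcome of a hand computation
for $k=1$.
Denote arms, up to shearing, by their outer vertices:
\[
T_l = \{(l,-1)\},
\qquad
U_l = \{(1,0),(l,-1)\},
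\qquad
W = \{(1,0),(1,-2)\}.
\]
By Lemma~\ref{lem:round} we may take the bottom elliptic with $b=1$,
which fixes the total amount of shearing.
Solving the conditions of Definition~\ref{def:complex} gives the
following non-toric almost $1$-hollow LDP-complexes.
\begin{center}
\footnotesize
\begin{tabular}{l|l|c|c|c|c}
top & non-trivial arms & $\rho=1$ & $2$ & $3$ & $4$
\\ \hline
$a=1/5$ & $T_2T_3U_p$, \ $p \le 5$ & $5$ & & &
\\
$a=1/3$ & $T_2T_4U_p$, \ $T_2U_pU_q$, \ $p,q \le 3$ & $3$ & $6$ & &
\\
$a=1/2$ & $T_3T_3U_p$, \ $T_3U_pU_q$, \ $U_pU_qU_r$, \ $p,q,r \le 2$
& $2$ & $3$ & $4$ &
\\
$a=1$, parabolic & three from $T_2,U_1$ & $1$ & $1$ & $1$ & $1$
\\
$a=1$, elliptic & four from $T_2,U_1$, not all $T_2$
& $1$ & $1$ & $1$ & $1$
\\
$a=1$, elliptic & $W$ and two from $T_2,U_1$ & $1$ & $1$ & $1$ &
\\ \hline
in total & & $13$ & $12$ & $7$ & $2$
\end{tabular}
\end{center}
The five reflexive triangles have nine seeds: the six entries of the
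first three rows with $p=q=r=1$, and the three entries of the fourth
row that involve $U_1$.
The other entries arise by the mediant extensions $U_l \to U_{l+1}$,
$U_1 \to T_2$, $U_1 \to W$ and by turning a trivial arm into $U_1$.
The totals agree with those of~\cite[Sec.~12]{HHS}.
\end{example}

\end{document}
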